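\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\te}{\otimes}
\newcommand{\meff}{\mu^{\mathrm{eff}}}
\newcommand{\mint}{\mu^{\mathrm{int}}}
\newcommand{\mst}{\mu^{\mathrm{st}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Effective divisors on Hilbert schemes of surfaces]{Effective divisors on the Hilbert scheme of points on an arbitrary surface and interpolation for stable bundles}
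\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14C05. Secondary: 14E30, 14J60}

\begin{abstract}
Huizenga proved that the edge of the effective cone of the Hilbert scheme of $n$ points in the plane comes from a stable bundle with interpolation, whose slope is the least slope of a stable bundle with $\chi/r\geq n$. We extend this theorem to every smooth complex projective surface, with an error in the slope which tends to zero. For each polarization $H$, the boundary of the cone lies at degree $\sqrt{2nH^2}+\frac12K\cdot H+O(\log n/\sqrt n)$, and stable bundles with interpolation attain this value. The error in this formula is optimal up to the logarithm. We also show that the exact form of Huizenga's theorem fails on some K3 surfaces, and that a natural analog in dimension at least six fails already in the leading term.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
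\tableofcontents

\section{Introduction}

Let $X$ be a smooth connected complex projective surface with canonical class $K$, and let $n\geq 2$. The Hilbert scheme $X^{[n]}$ of $n$ points is smooth and projective of dimension $2n$ \cite{F1}. Each class $D$ in the real N\'eron--Severi space $N^1(X)$ induces a class $D^{[n]}$ on $X^{[n]}$. When $D$ is a curve, this is the class of the locus of schemes meeting $D$. The nonreduced schemes form another divisor $\Delta$. If $h^1(\OO_X)=0$, these classes span $N^1(X^{[n]})$ \cite{F2}, and the problem of finding the effective cone comes down to describing the closed convex set
$$\cC_n=\{D\in N^1(X): D^{[n]}-\tfrac12\Delta \textrm{ is pseudoeffective}\}.$$
In this paper we study $\cC_n$ with no hypothesis on $X$.

\subsection{Interpolation and stable bundles}
Fix an ample divisor $H$. For a vector bundle $E$ put $\nu(E)=c_1(E)/\rk E$ and $\mu_H(E)=\nu(E)\cdot H$. Stability always means slope stability with respect to $H$. The bundle $E$ has \emph{interpolation for $n$ points} if $H^0(E)\to H^0(E|_Z)$ is surjective for general $Z\in X^{[n]}$. In this case the locus where interpolation fails for a general space of $n\rk E$ sections is a divisor, and $\nu(E)\in\cC_n$. We compare three numbers:
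\begin{align*}
\meff_n&=\inf\{D\cdot H: D\in \cC_n\},\\
\mint_n&=\inf\{\mu_H(E): E \textrm{ is a stable bundle with interpolation for $n$ points}\},\\
\mst_n&=\inf\{\mu_H(E): E\textrm{ is a stable bundle},\ \chi(E)\geq n\rk E,\ \mu_H(E)\geq \tfrac12K\cdot H\}.
\end{align*}
The last condition in the definition of $\mst_n$ excludes bundles whose Euler characteristic is large because of $H^2$.

The main theorem of Huizenga \cite{H} computes the effective cone of $\P^{2[n]}$ by showing that these three numbers agree for $X=\P^2$. It was extended to other moduli spaces of sheaves on the plane in \cite{CHW}, and its interpolation statement was generalized in \cite{CHK}. Effective cones of Hilbert schemes have also been computed for K3 surfaces \cite{BM}, for abelian surfaces \cite{Y}, and for some rational surfaces and values of $n$ \cite{BC,R}. Cavey \cite{Ca} bounded the cone from outside for toric surfaces. All of these results use special features of the surface. The nef cone is known for large $n$ on much wider classes of surfaces, including many of general type \cite{BHL}, but we know of no comparable result for the effective cone.

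\subsection{The effective cone of $X^{[n]}$}
Our main result is that Huizenga's theorem holds asymptotically on every surface. Set
$$\beta_n=\sqrt{2nH^2}+\frac12K\cdot H.$$

\begin{theorem}\label{mainThm}
For every smooth projective surface $X$ and ample divisor $H$ there is a constant $c$ such that for all $n\geq 2$,
$$\beta_n-\frac{c\log n}{\sqrt n}\leq \meff_n\leq \mint_n\leq \beta_n+\frac{c}{\sqrt n}\qquad\textrm{and}\qquad |\mst_n-\beta_n|\leq \frac c{\sqrt n}.$$
In particular, the differences between $\meff_n$, $\mint_n$ and $\mst_n$ tend to zero.
\end{theorem}

Theorem \ref{mainThm} locates the supporting hyperplanes of $\cC_n$ with ample normal vector. We can also locate the boundary along any line with ample direction. For $D\in N^1(X)$, write $\chi(D)=\chi(\OO_X)+\frac12D\cdot(D-K)$.

\begin{theorem}\label{lineThm}
Fix $D_0\in N^1(X)$ and an ample divisor $H$. For each $n$, let $D_n$ be the point where the line $D_0+\R H$ meets the boundary of $\cC_n$. There is a constant $c$ such that for all $n\geq 2$,
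$$\beta_n-\frac{c\log n}{\sqrt n}\leq D_n\cdot H\leq \beta_n+\frac c{\sqrt n}\qquad\textrm{and}\qquad n-c\log n\leq \chi(D_n)\leq n+c.$$
\end{theorem}

Thus the boundary of $\cC_n$ follows the Riemann--Roch quadric $\chi(D)=n$. In Picard rank one this describes the whole cone.

\begin{corollary}\label{rankOneCor}
Suppose $h^1(\OO_X)=0$, $N^1(X)=\R H$ and $K\equiv\tau H$. The pseudoeffective cone of $X^{[n]}$ is spanned by $\Delta$ and $\mu_nH^{[n]}-\frac12\Delta$, where
$$\mu_n=\sqrt{\frac{2n}{H^2}}+\frac\tau2+O\left(\frac{\log n}{\sqrt n}\right).$$
\end{corollary}

For example, a very general surface of degree $d\geq 4$ in $\P^3$ has $\mu_n=\sqrt{2n/d}+\frac12(d-4)+O(\log n/\sqrt n)$. Outside the ample cone, the leading term is governed by the volume.

\begin{corollary}\label{volCor}
If $D$ is a big divisor on $X$, then $\min\{t: tD\in\cC_n\}\sim\sqrt{2n/\vol(D)}$ as $n\to\infty$.
\end{corollary}

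\subsection{Leading terms and moving curves}
The main difficulty is the lower bound for $\meff_n$. Fixing all but one of the points turns a divisor on $X^{[n]}$ into a curve with multiple points. This can give at best $D^2\geq n-1$, whereas the true bound is about $2n$. A better source of bounds is to move the $n$ points in a pencil on a smooth curve, as in \cite{ABCH,H}. Riemann--Roch provides such a pencil when the genus is less than $n$. But if $K\cdot H>0$ and $n$ is large, the smooth curves in $|tH|$ through $n$ general points have genus greater than $n$.

We instead move all the points onto one fixed curve $C$ and take the leading term of the divisor. The key lemma on this leading term is due to Cavey for polynomials on $\C^2$ \cite[\S3.2]{Ca}. The leading term is an effective divisor on $C^n$, and we intersect it with curves on which a bounded number of points move in a pencil. The genus of $C$ then produces the term $\frac12K\cdot H$. A weighted energy estimate combines the resulting inequalities into the lower bound.

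For the upper bound we transport Huizenga's bundles from $\P^2$ to $X$ by means of Ulrich bundles, as Eisenbud and Schreyer do for cohomology tables \cite{ES2}. The Ulrich bundles come from a twisted form of a construction of Coskun and Huizenga \cite{CH}.

\subsection{Limits of the theorem}
One would like to remove the error term, or the restriction to surfaces. Section \ref{counterSection} gives a counterexample in each direction. On a K3 surface of degree $6$ and Picard rank one, $\meff_n<\mst_n$ whenever $3$ divides $n$. On $\P^d$ with $d\geq 6$, consider the open part of the Hilbert scheme where at most two points collide. For large $n$, it carries effective divisors whose slope is smaller, by a fixed factor, than the slope of every bundle with interpolation.

\subsection{Further work}
Our results do not determine the exact cone for a given $n$. The error in the formula $\meff_n\approx\beta_n$ cannot be improved to $o(1/\sqrt n)$, even on the plane (Remark \ref{sharpRemark}). We have not been able to decide whether the factor $\log n$ is necessary.

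\section{Preliminaries}

Here we fix notation and state the results we quote. Implied constants never depend on $n$.

\subsection{Riemann--Roch}
Given $D\in N^1(X)$, put $y=(D-\frac12K)\cdot H$ and write $D-\frac12K=(y/H^2)H+D_\perp$. Then $D_\perp\cdot H=0$ and
\begin{equation}\label{RR}
\chi(D)=\frac{y^2}{2H^2}+\frac{D_\perp^2}2+\chi(\OO_X)-\frac{K^2}8 .
\end{equation}
We will also use the following elementary implication, for $A>0$ and $B\geq 0$:
\begin{equation}\label{sqrt}
y\geq 0\ \textrm{ and }\ y^2\geq A-B\quad\Longrightarrow\quad y\geq \sqrt A-B/\sqrt A.
\end{equation}

\begin{lemma}\label{bogLemma}
We have $\mst_n\geq\beta_n-O(1/\sqrt n)$.
\end{lemma}
\begin{proof}
Let $E$ be as in the definition of $\mst_n$, and take $D=\nu(E)$, so that $y\geq 0$. Bogomolov's inequality gives $n\leq\chi(E)/\rk E\leq \chi(D)$. The Hodge index theorem gives $D_\perp^2\leq0$. Hence $y^2\geq 2nH^2-O(1)$ by (\ref{RR}), and we conclude by (\ref{sqrt}).
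\end{proof}

\subsection{Divisors on the Hilbert scheme}
A line bundle $L$ on $X$ gives an $S_n$-equivariant line bundle $L^{\boxtimes n}$ on $X^n$. It descends to the symmetric product, and we let $L^{(n)}$ denote the pullback to $X^{[n]}$. The class of $L^{(n)}$ is $c_1(L)^{[n]}$, and its sections are the symmetric sections of $L^{\boxtimes n}$.

Suppose $E$ has rank $r$ and has interpolation for $n$ points. The tautological bundle on $X^{[n]}$ with fibers $H^0(E|_Z)$ has rank $rn$ and first Chern class $c_1(E)^{[n]}-\frac r2\Delta$. It is generically generated by $rn$ sections of $E$, so its determinant has a nonzero section. Thus $\nu(E)\in\cC_n$, and in particular $\meff_n\leq\mint_n$.

\begin{lemma}\label{sectionLemma}
There is a dense set of classes $D\in\cC_n$ with the following property. For some integer $k>0$ and some line bundle $L$ of class $kD$, there is a nonzero symmetric section $s\in H^0(X^n,L^{\boxtimes n})$ vanishing to order at least $k$ along every pairwise diagonal.
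\end{lemma}
\begin{proof}
Some class $A^{[n]}-\frac12\Delta$ is ample, since $-\Delta$ is ample relative to the Hilbert--Chow morphism. Hence the rational classes $D$ for which $D^{[n]}-\frac12\Delta$ is big are dense in $\cC_n$. For such a $D$ we can find an even $k$ and a line bundle $L$ of class $kD$ such that $L^{(n)}(-\frac k2\Delta)$ has a nonzero section. Let $s$ be the corresponding symmetric section of $L^{\boxtimes n}$. Near a general point of a pairwise diagonal, the blowup of that diagonal maps to $X^{[n]}$, and $\Delta$ pulls back to twice the exceptional divisor. So $s$ vanishes to order at least $k$ along the diagonal.
\end{proof}

\subsection{Stable bundles}
We use the following part of Huizenga's theorem.

\begin{theorem}[{\cite[Theorem 1.4 and \S\S4, 7]{H}}]\label{planeThm}
For each $n\geq2$ there is a semistable bundle $V$ on $\P^2$ such that $H^1(V\te I_Z)=0$ for general $Z\in\P^{2[n]}$, and whose slope $\mu\geq 0$ satisfies $\frac12(\mu+1)(\mu+2)\leq n+1$.
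\end{theorem}

The inequality holds because the bundles constructed there have $\chi/r\geq n$, with $\frac12(\mu+1)(\mu+2)-\delta(\mu)\leq n$, and the Dr\'ezet--Le Potier function $\delta$ is at most $1$.

The irreducibility statement in the next theorem is due to Gieseker and Li, and in all ranks to O'Grady.

\begin{theorem}[{\cite[Theorems 5.1.3 and 9.4.3]{HL}}]\label{moduliThm}
Fix $X$, $H$ and a line bundle $Q$. For all sufficiently large $c_2$, the moduli space of Gieseker semistable sheaves of rank $2$ with determinant $Q$ and second Chern class $c_2$ is irreducible and contains slope stable vector bundles.
\end{theorem}

Finally, slope semistability of vector bundles is preserved by tensor products, and by pullback along a finite surjective map of smooth surfaces with the pulled back polarization \cite[Theorem 3.1.4 and Lemma 3.2.2]{HL}.

\section{An inequality for points on the real line}

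This section contains the numerical part of the lower bound. Fix integers $g\geq0$ and $h\geq1$, and put $b=2g+2$. Later $g$ and $h$ will be the genus and self-intersection of a curve. Define
$$\kappa(x)=\max(1-|x|,0).$$

\begin{proposition}\label{countProp}
Let $a$ and $0\leq e_1\leq\cdots\leq e_n$ be real numbers, and put
$$\lambda(x)=a-hx,\qquad \lambda_i=\lambda(e_i),\qquad U_i=\sum_{j=1}^n\kappa(e_i-e_j).$$
Suppose that
\begin{enumerate}
\item[(A)] $U_i\leq\lambda_i+g$ for every $i$, and
\item[(B)] $\sum_{i=p}^q(U_i-\lambda_i)\leq gb(e_q-e_p)$ for every block $p,\ldots,q$ of $b$ consecutive indices.
\end{enumerate}
Then
$$n\leq\frac{(a+h/2)^2}{2h}+O(\log(2+|a|)),$$
where the implied constant depends only on $g$ and $h$.
\end{proposition}

\begin{proof}
All implied constants in this proof depend only on $g$ and $h$. Since $\kappa\geq\frac12$ on $[-\frac12,\frac12]$, condition (A) has the following consequence:
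\begin{equation}\label{local}
\textrm{an interval of length $\tfrac12$ containing $e_i$ contains at most $2(\lambda_i+g)$ of the $e_j$.}
\end{equation}
Also $U_i\geq1$, so $\lambda_i\geq1-g$. The points with $\lambda_i<h$ therefore lie in an interval of bounded length, and by (\ref{local}) their number is bounded. Let $N$ be the largest multiple of $b$ such that $N\leq n$ and $\lambda_i\geq h$ for all $i\leq N$. Then $n=N+O(1)$, and we may assume $N>0$. In particular $a\geq h$. For $i\leq N$ put $w_i=1/\lambda_i$, so that $0<w_1\leq\cdots\leq w_N\leq1/h$. We will estimate
$$S=\sum_{i\leq N}w_iU_i$$
from both sides.

\emph{Step 1: the upper bound.} Divide $1,\ldots,N$ into blocks of $b$ consecutive indices. For a block $p,\ldots,q$, conditions (A) and (B) give
\begin{align*}
\sum_{i=p}^qw_i(U_i-\lambda_i)&=w_p\sum_{i=p}^q(U_i-\lambda_i)+\sum_{i=p}^q(w_i-w_p)(U_i-\lambda_i)\\
&\leq gb\,w_p(e_q-e_p)+gb(w_q-w_p)\\
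&\leq gb\int_{e_p}^{e_q}\frac{dx}{\lambda(x)}+gb(w_q-w_p).
\end{align*}
Now sum over the blocks. Since $w_i\lambda_i=1$, we obtain
\begin{equation}\label{upperS}
S\leq N+gb\int_0^{e_N}\frac{dx}{\lambda(x)}+gb\,w_N\leq N+\frac{gb}h(\log a+1).
\end{equation}

\emph{Step 2: the lower bound.} Let $I_i=[e_i-\frac12,e_i+\frac12]$. Then $\kappa(e_i-e_j)$ is the length of $I_i\cap I_j$. For $i\leq N$ the interval $I_i$ lies in $J=[-\frac12,a/h]$. Put $F=\sum_{i\leq N}\sqrt{w_i}\,\mathbf 1_{I_i}$. Then
$$S\geq\sum_{i,j\leq N}\frac{w_i+w_j}2\,\kappa(e_i-e_j)\geq\sum_{i,j\leq N}\sqrt{w_iw_j}\,\kappa(e_i-e_j)=\int_JF^2\geq2\int_JF\sqrt\lambda-\int_J\lambda .$$
The last integral equals $(a+h/2)^2/(2h)$. The inequality $\sqrt{1+u}\geq1+\frac u2-\frac{u^2}2$, valid for $u\geq-1$, gives
$$\int_JF\sqrt\lambda=\sum_{i\leq N}\int_{-1/2}^{1/2}\sqrt{1-hw_ix}\,dx\geq N-\frac{h^2}{24}\sum_{i\leq N}w_i^2.$$
Therefore
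\begin{equation}\label{lowerS}
S\geq 2N-\frac{(a+h/2)^2}{2h}-\frac{h^2}{12}\sum_{i\leq N}w_i^2 .
\end{equation}

\emph{Step 3: the error term.} Let $\ell$ be an integer with $2\leq\ell\leq2a/h$. The points with $\ell h/2\leq\lambda_i<(\ell+1)h/2$ lie in an interval of length $\frac12$. By (\ref{local}) there are $O(\ell)$ of them, and each has $w_i^2=O(\ell^{-2})$. Summing over $\ell$ gives $\sum_{i\leq N} w_i^2=O(\log(2+a))$. The proposition follows by comparing (\ref{upperS}) and (\ref{lowerS}).
\end{proof}

\section{The leading term of an effective divisor}

Let $C\subset X$ be a smooth connected curve of genus $g$ with $h=C^2>0$. Our goal is to attach to an effective divisor on $X^{[n]}$ a sequence satisfying the hypotheses of Proposition \ref{countProp}. Fix $D$, $k$, $L$ and $s$ as in Lemma \ref{sectionLemma}.

\subsection{Restriction to $C^n$}
Let $u_1$ be the order of vanishing of $s$ along $C\times X^{n-1}$. Divide by the $u_1$th power of the equation of this divisor, and restrict to it. Let $u_2$ be the order of vanishing of the result along $C^2\times X^{n-2}$, and continue in this way. We obtain $u=(u_1,\ldots,u_n)\in\Z_{\geq0}^n$ and a nonzero section
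$$G\in H^0\left(C^n,\ L(-u_1C)|_C\boxtimes\cdots\boxtimes L(-u_nC)|_C\right).$$
Write $\delta_{ij}\subset C^n$ for the pairwise diagonals. The next lemma and its proof are adapted from \cite[\S3.2]{Ca}.

\begin{lemma}\label{leadingLemma}
We have $u_1\leq\cdots\leq u_n$. For $i<j$, the section $G$ vanishes to order at least $k-(u_j-u_i)$ along $\delta_{ij}$.
\end{lemma}
\begin{proof}
Choose a point of $C$, local coordinates $(x,t)$ there with $C=\{t=0\}$, and a local trivialization of $L$. Use these on every factor of $X^n$, and expand
$$s=\sum_{v\in\Z_{\geq0}^n}s_v(x_1,\ldots,x_n)\,t_1^{v_1}\cdots t_n^{v_n}.$$
The set $\Sigma=\{v:s_v\neq0\}$ is invariant under $S_n$, since $s$ is symmetric. By construction $u$ is its lexicographically least element, and $G=s_u$. This proves the first claim.

Let $\ell$ be the order of $G$ along $\delta_{ij}$. We may assume $\ell<k$. Put
$$\Phi=\left(\frac{\partial^\ell s}{\partial x_i^\ell}\right)\Big|_{x_i=x_j}.$$
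Every $t$-exponent of $\Phi$ lies in $\Sigma$, and $u$ is one of them. As $s\in(x_i-x_j,t_i-t_j)^k$, the series $\Phi$ is divisible by $(t_i-t_j)^{k-\ell}$.

Let $\Phi_0\neq 0$ be the sum of the terms of $\Phi$ whose exponents $v$ satisfy $v_i+v_j=u_i+u_j$ and $v_l=u_l$ for all $l\neq i,j$. The polynomial $t_i-t_j$ is homogeneous for the multigrading used here, so $\Phi_0$ is also divisible by $(t_i-t_j)^{k-\ell}$. If $v$ is an exponent of $\Phi_0$, then $v_i\geq u_i$ by the minimality of $u$. Exchanging $v_i$ and $v_j$ gives another element of $\Sigma$, so $v_j\geq u_i$ as well. Hence $\Phi_0$ is a monomial in the $t_l$ times a nonzero form of degree $u_j-u_i$ in $t_i,t_j$. It follows that $k-\ell\leq u_j-u_i$.
\end{proof}

Now set
$$e_i=u_i/k,\qquad m_i=(D-e_iC)\cdot C,\qquad\kappa_{ij}=\kappa(e_i-e_j),$$
and let $\eta_i$ be the numerical class of a fiber of the $i$th projection $C^n\to C$. By Lemma \ref{leadingLemma}, the $\Q$-divisor $\Gamma=\frac1k\operatorname{div}(G)-\sum_{i<j}\kappa_{ij}\delta_{ij}$ is effective. Its class is
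\begin{equation}\label{gammaClass}
\Gamma\equiv\sum_im_i\eta_i-\sum_{i<j}\kappa_{ij}\delta_{ij}.
\end{equation}

\subsection{Moving curves on $C^n$}
Put $a=D\cdot C+1-g$. In the notation of Proposition \ref{countProp} we have $\lambda_i=m_i+1-g$ and $U_i=1+\sum_{j\neq i}\kappa_{ij}$.

\begin{lemma}\label{pencilLemma}
The numbers $a,e_1,\ldots,e_n$ satisfy conditions \emph{(A)} and \emph{(B)}.
\end{lemma}
\begin{proof}
Choose distinct points $z_1,\ldots,z_n\in C$ such that no permutation of $(z_1,\ldots,z_n)$ lies on $\Gamma$. Letting the $i$th point move along $C$, with the others fixed, gives a curve not contained in $\Gamma$. By (\ref{gammaClass}) we get $m_i\geq\sum_{j\neq i}\kappa_{ij}$, which is (A).

For (B), let $B=\{p,\ldots,q\}$ be a block of $b$ indices. Since $b\geq2g+2$, the divisor $\sum_{i\in B}z_i$ is base point free, so it is a fiber of a map $f:C\to\P^1$ of degree $b$. Consider the points $(z_1',\ldots,z_n')\in C^n$ such that $z_j'=z_j$ for $j\notin B$ and $\sum_{i\in B}z_i'$ is a reduced fiber of $f$. They form an \'etale cover of degree $b!$ of an open subset of $\P^1$. Let $R\subset C^n$ be its closure. Every component of $R$ contains a permutation of $(z_1,\ldots,z_n)$, so $\Gamma\cdot R\geq0$.

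We compute the intersection numbers. For $i\in B$ and $j\notin B$,
$$\eta_i\cdot R=\delta_{ij}\cdot R=(b-1)!.$$
The classes $\eta_j$ and $\delta_{jl}$ with $j,l\notin B$ have degree zero on $R$. Suppose $i,j\in B$ are distinct. Let $\delta\subset C\times C$ be the diagonal, and write the pullback of the diagonal of $\P^1\times\P^1$ under $f\times f$ as $\delta+T$. The projection to the factors $i,j$ pushes $R$ forward to $(b-2)!\,T$. Since $T\cdot\delta=2b-(2-2g)$, we find
$$\delta_{ij}\cdot R=(b-2)!\cdot2(b+g-1)=(b-1)!\cdot2\left(1+\frac g{b-1}\right).$$
Dividing the inequality $\Gamma\cdot R\geq0$ by $(b-1)!$ gives
$$\sum_{i\in B}m_i\geq\sum_{i\in B}\sum_{j\neq i}\kappa_{ij}+\frac g{b-1}\sum_{\substack{i,j\in B\\ i\neq j}}\kappa_{ij}.$$
The last sum has $b(b-1)$ terms, each at least $1-(e_q-e_p)$. Thus
$$\sum_{i\in B}m_i\geq\sum_{i\in B}(U_i-1)+gb-gb(e_q-e_p),$$
which is (B).
\end{proof}

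\begin{theorem}\label{lowerThm}
Let $C\subset X$ be a smooth connected curve with $C^2>0$. There is a constant $c$, depending only on $C^2$ and the genus of $C$, such that for all $n\geq2$ and all $D\in\cC_n$,
$$D\cdot C\geq\sqrt{2nC^2}+\frac12K\cdot C-\frac{c\log n}{\sqrt n}.$$
\end{theorem}
\begin{proof}
By continuity we may assume $D$ is as in Lemma \ref{sectionLemma}. Put $y=(D-\frac12K)\cdot C$. Adjunction gives $y=a+h/2$. By (A) we have $a\geq\lambda_1\geq1-g$, so $y$ is bounded below by a constant. After enlarging $c$, we may therefore assume that $n$ is large.

There is nothing to prove if $y\geq\sqrt{2hn}$. Otherwise $|a|=O(\sqrt n)$, and Lemma \ref{pencilLemma} and Proposition \ref{countProp} give
$$y^2\geq2hn-O(\log n).$$
Since $y$ is bounded below and $n$ is large, this forces $y>0$. Now apply (\ref{sqrt}).
\end{proof}

\section{Interpolation for stable bundles}

In this section we construct bundles with interpolation whose slopes match the bound of Theorem \ref{lowerThm}. We need Ulrich bundles whose first Chern class has a prescribed component orthogonal to $H$. The case $M=0$ of the next lemma is due to Coskun and Huizenga \cite{CH}, and we follow their method.

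\begin{lemma}\label{ulrichLemma}
Let $M$ be a divisor with $M\cdot H=0$. For every sufficiently large even integer $m$, there is a stable bundle $\cU$ of rank $2$ with determinant $K+M+3mH$ such that $\cU(-mH)$ and $\cU(-2mH)$ have no cohomology.
\end{lemma}
\begin{proof}
Fix a stable bundle $F_0$ of rank $2$ with determinant $K+M$, and put $F=F_0(\frac m2H)$. For large $m$, neither $F$ nor $F(-M)$ has higher cohomology. By Riemann--Roch,
$$\chi(F(-M))-\chi(F)=-M\cdot(K+M+mH)+M^2+M\cdot K=0.$$
So both bundles have the same number $\chi_m$ of sections, and $\chi_m\to\infty$ as $m\to\infty$.

Replace $F$ by the kernel of a general surjection $F\to\OO_z$ at a general point $z$. As long as they are positive, both $h^0(F)$ and $h^0(F(-M))$ drop by one, and the higher cohomology remains zero. After $\chi_m$ such steps we reach a slope stable torsion free sheaf $F'$ such that $F'$ and $F'(-M)$ have no cohomology.

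The sheaf $F'(-\frac m2H)$ has determinant $K+M$ and second Chern class $c_2(F_0)+\chi_m$. For large $m$, Theorem \ref{moduliThm} applies to its moduli space. Local freeness, slope stability and the vanishing of cohomology are open conditions. Hence there is a stable bundle $F''$ with determinant $K+M+mH$ such that $F''$ and $F''(-M)$ have no cohomology. Since $F''$ has rank $2$, the Serre dual of $F''(-mH)$ is
$$(F'')^*(K+mH)\cong F''(-M).$$
So $F''(-mH)$ has no cohomology either, and we take $\cU=F''(mH)$.
\end{proof}

\begin{proposition}\label{interpProp}
Let $M_1,\ldots,M_l$ be divisors with $M_i\cdot H=0$. There are real numbers $x_n>0$ with
$$x_nH^2\leq\sqrt{2nH^2}+O(1/\sqrt n)$$
such that the following holds for all $n\geq 2$. For each $i$ there is a semistable bundle $E$ with interpolation for $n$ points, with $H^1(E)=0$ and $\mu_H(E)>K\cdot H$, and with
$$\nu(E)=\tfrac12(K+M_i)+x_nH.$$
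\end{proposition}
\begin{proof}
Choose an even $m$ such that $mH$ is very ample, $3mH^2>K\cdot H$, and Lemma \ref{ulrichLemma} applies to every $M_i$. A general projection gives a finite flat map $\pi:X\to\P^2$ of degree $d=m^2H^2$ with $\pi^*\OO(1)=\OO_X(mH)$. Fix $i$, and let $\cU$ be the bundle given by the lemma for $M_i$. The twists of $\pi_*\cU$ by $\OO(-1)$ and $\OO(-2)$ have no cohomology. A bundle on $\P^2$ with this property is trivial \cite[Proposition 2.1]{ES1}, so $\pi_*\cU\cong\OO^{2d}$.

Put $n'=\lceil n/d\rceil+1$. Let $V$ be the bundle of Theorem \ref{planeThm} for $n'$ points, and let $\mu$ be its slope. Define
$$E=\pi^*V\te\cU,\qquad x_n=m\left(\mu+\tfrac32\right).$$
Then $E$ is semistable and $\nu(E)$ is as stated. Since $x_n\geq\frac32m$, we have $\mu_H(E)>K\cdot H$. Moreover
$$x_n^2H^2=d\left(\mu+\tfrac32\right)^2\leq d\left(2n'+\tfrac94\right)\leq2n+7d,$$
which gives the bound on $x_n$.

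Let $Z\subset\P^2$ consist of $n'$ general points. The vanishing $H^1(V\te I_Z)=0$ says that $H^1(V)=0$ and that $H^0(V)\to H^0(V|_Z)$ is surjective. By the projection formula $\pi_*E\cong V^{2d}$. Hence $H^1(E)=0$, and $H^0(E)\to H^0(E|_{\pi^{-1}(Z)})$ is surjective. The scheme $\pi^{-1}(Z)$ consists of $dn'\geq n$ distinct points. Surjectivity persists for any $n$ of these points, and it is an open condition on $X^{[n]}$. So $E$ has interpolation for $n$ points.
\end{proof}

\begin{corollary}\label{stableCor}
For each $n\geq 2$ there is a stable bundle $E'$ with interpolation for $n$ points such that $\chi(E')\geq n\rk E'$ and
$$\tfrac12K\cdot H\leq\mu_H(E')\leq\beta_n+O(1/\sqrt n).$$
\end{corollary}
\begin{proof}
Take $E$ from Proposition \ref{interpProp} with $M_1=0$. It satisfies the required slope inequalities. A Jordan--H\"older filtration for slope stability gives an exact sequence
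$$0\to S\to E\to Q\to0,$$
where $Q$ is torsion free and stable of the same slope as $E$, and $S$ is zero or semistable of that slope. Let $E'=Q^{**}$, a stable bundle of the same slope. The map $E\to E'$ is surjective away from finitely many points, so $E'$ has interpolation for $n$ points. In particular $h^0(E')\geq n\rk E'$.

Since $\mu_H(E)>K\cdot H$, Serre duality gives $H^2(S)=H^2(E')=0$. Together with $H^1(E)=0$, this yields $H^1(Q)=0$. As $E'/Q$ has finite length, $H^1(E')=0$. Thus $\chi(E')=h^0(E')$.
\end{proof}

\section{The effective cone of the Hilbert scheme}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{mainThm}]
Apply Theorem \ref{lowerThm} to a smooth curve $C\in|mH|$, with $mH$ very ample, and divide by $m$. This gives the lower bound for $\meff_n$. We have already seen that $\meff_n\leq\mint_n$. Corollary \ref{stableCor} gives the upper bounds for $\mint_n$ and $\mst_n$, and Lemma \ref{bogLemma} gives the lower bound for $\mst_n$.
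\end{proof}

\begin{proof}[Proof of Theorem \ref{lineThm}]
The set $\cC_n$ is closed, is preserved by adding ample classes, and has $H$-degree bounded below. So it meets the line in a half-line $D_n+\R_{\geq0}H$. The lower bound for $D_n\cdot H$ is part of Theorem \ref{mainThm}.

The component $D_\perp$ in (\ref{RR}) is constant along the line. Since $H^\perp$ is a rational subspace, $D_\perp$ lies in the convex hull of finitely many classes $\frac12M_i$, where the $M_i$ are divisors with $M_i\cdot H=0$. By Proposition \ref{interpProp}, each class $\frac12(K+M_i)+x_nH$ lies in $\cC_n$. By convexity $\cC_n$ contains $\frac12K+D_\perp+x_nH$, which is a point of the line. Therefore
$$D_n\cdot H\leq\tfrac12K\cdot H+x_nH^2\leq\beta_n+O(1/\sqrt n).$$
The bounds for $\chi(D_n)$ follow by substituting the bounds for $D_n\cdot H$ into (\ref{RR}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{rankOneCor}]
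The space $N^1(X^{[n]})$ has dimension two. The divisor $\Delta$ spans one edge of the pseudoeffective cone, because it is exceptional for the Hilbert--Chow morphism. Ample classes have negative $\Delta$-coefficient, so the other edge is spanned by $\mu_nH^{[n]}-\frac12\Delta$ with $\mu_n=\meff_n/H^2$. Now use Theorem \ref{mainThm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{volCor}]
Let $t_n$ be the minimum in question. A line bundle with at least $n$ sections has interpolation for $n$ points, and $h^0(tD)\sim\frac12\vol(D)t^2$ for integers $t\to\infty$. Hence $\limsup t_n/\sqrt n\leq\sqrt{2/\vol(D)}$.

On the other hand, Theorem \ref{mainThm} gives
$$\liminf\frac{t_n}{\sqrt n}\geq\frac{\sqrt{2H^2}}{D\cdot H}$$
for every ample divisor $H$, and so for every ample rational class $H$. Let $H$ tend to the positive part $P$ of the Zariski decomposition of $D$. Since $D\cdot P=P^2=\vol(D)$, the right side tends to $\sqrt{2/\vol(D)}$.
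\end{proof}

\begin{remark}\label{sharpRemark}
On $\P^2$ we have $\meff_n=t$ both for $n=\binom{t+2}2$ and for $n=\binom{t+2}2-1$ \cite[\S7]{H}. The two values of $\beta_n$ differ by about $1/\sqrt{2n}$. So there is no constant $\gamma$ with $\meff_n=\beta_n+\gamma/\sqrt n+o(1/\sqrt n)$, and the error term in Theorem \ref{mainThm} is optimal up to the logarithm.
\end{remark}

\section{Two counterexamples}\label{counterSection}

\subsection{K3 surfaces}
We first show that the equality $\meff_n=\mst_n$ does not hold on all surfaces, even for large $n$. This is a short consequence of the work of Bayer and Macr\`i.

\begin{proposition}
Let $X$ be a K3 surface with $\Pic X=\Z H$ and $H^2=6$. If $3$ divides $n$, then $\meff_n<\mst_n$.
\end{proposition}
\begin{proof}
Let $E$ be a stable bundle of rank $r$ with $c_1(E)=aH$, $a\geq0$, and $\chi(E)\geq rn$. Its Mukai vector has square $6a^2-2r(\chi(E)-r)\geq-2$. Hence $3a^2\geq r^2(n-1)-1$. Equality is impossible modulo $3$, so $a/r\geq\sqrt{(n-1)/3}$. Thus $\mst_n\geq6\sqrt{(n-1)/3}$.

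The Beauville--Bogomolov square of $\mu H^{[n]}-\frac12\Delta$ is $6\mu^2-2(n-1)$. The closed movable cone of $X^{[n]}$ lies in the closed positive cone, and both of its edges are rational \cite[Proposition 13.1]{BM}. The pseudoeffective cone is its dual for this form \cite[Proposition 4.4]{Bo}. So the pseudoeffective cone contains the positive cone and has rational edges. That is, $\meff_n$ is rational and at most $6\sqrt{(n-1)/3}$. The latter number is irrational, since $3$ does not divide $n-1$.
\end{proof}

\subsection{Higher dimensions}
Let $Y$ be the open subset of the Hilbert scheme of $n$ points in $\P^d$ consisting of the schemes supported on at least $n-1$ points. It is smooth and irreducible. Let $H$ be the class of the locus of schemes meeting a hyperplane, and let $\Delta$ be the nonreduced locus. As before, a bundle of slope $\mu$ with interpolation gives an effective $\Q$-divisor of class $\mu H-\frac12\Delta$.

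For $d=2$ the complement of $Y$ has codimension two, so $Y$ has the same effective divisors as the Hilbert scheme. For $d\geq3$ our statement concerns only $Y$. Local differences between surfaces and higher dimensions were recently found by Ercan \cite{Er}, who disproved Haiman's conjectures in every dimension greater than two.

\begin{theorem}
\begin{enumerate}
\item If $\mu>2(4n)^{1/d}$ is rational, then $\mu H-\frac12\Delta$ is the class of an effective $\Q$-divisor on $Y$.
\item Every vector bundle on $\P^d$ with interpolation for $n$ points has slope greater than $(d!\,n)^{1/d}-d-1$.
\end{enumerate}
If $d\geq6$, then $d!>2^{d+2}$, so for large $n$ the bound in \emph{(1)} is smaller than the bound in \emph{(2)} by a fixed factor.
\end{theorem}
\begin{proof}
(1) The argument is a case of the quantum Lov\'asz local lemma of Ambainis, Kempe and Sattath \cite{AKS}. Write $\mu=m/k$, with $m$ and $k$ large. Let $V=H^0(\OO_{\P^d}(m))$ and $N=\dim V$. Let $W\subset V\te V$ be the space of sections vanishing to order at least $k$ along the diagonal of $\P^d\times\P^d$, and let $w$ be its codimension. Since $T_{\P^d}$ is globally generated, $\Omega_{\P^d}$ is a subsheaf of $\OO^d$. Therefore
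$$w\leq\sum_{j<k}h^0\left(S^j\Omega_{\P^d}(2m)\right)\leq\binom{k+d-1}d\binom{2m+d}d.$$
Divided by $N^2$, the right side tends to $(2/\mu)^d<1/(4n)$ as $k\to\infty$. So we may assume $4nw\leq N^2$.

Let $A_l\subset V^{\te l}$ be the space of sections vanishing to order at least $k$ along all pairwise diagonals, and put $a_l=\dim A_l$. Thus $a_0=1$ and $a_1=N$. The space $A_{l+1}$ is cut out in $A_l\te V$ by the conditions coming from the $l$ pairs $(j,l+1)$. After reordering the factors, $A_l\te V$ lies in $A_{l-1}\te V\te V$, where the last two factors are those numbered $j$ and $l+1$. So each pair imposes at most $wa_{l-1}$ conditions, and
$$a_{l+1}\geq Na_l-lwa_{l-1}.$$
By induction $a_{l+1}\geq\frac N2a_l$ for $l<n$, so $A_n\neq0$. The product of the $S_n$-translates of a nonzero element of $A_n$ is a symmetric section of degree $n!\,m$ in each factor, vanishing to order at least $n!\,k$ along the diagonals. It defines a divisor on $Y$ of class $n!\,mH$ with multiplicity at least $n!\,k/2$ along $\Delta$. This proves (1).

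(2) Let $E$ have rank $r$ and slope $\mu$. Let $t$ be the largest integer with $n_0=\binom{t+d}d\leq n$. Then $t>(d!\,n)^{1/d}-d-1$, and it suffices to show $\mu\geq t$. Since $E$ has interpolation for $n_0$ points, the determinant of some $rn_0$ sections is a nonzero section $s$ of $\OO(r\mu)^{\boxtimes n_0}$.

Trivialize $E$ near a point $z$, and expand each of the $rn_0$ sections as a sum of monomials times basis vectors. Each nonzero term in the resulting expansion of the determinant uses $rn_0$ distinct pairs consisting of a monomial and a basis vector. There are $n_0$ monomials of degree at most $t$ in $d$ variables, and their average degree is $td/(d+1)$. So $s$ has multiplicity at least $rn_0td/(d+1)$ at $(z,\ldots,z)$.

Now take any monomial of $s$ in homogeneous coordinates. Let $v_j$ be its total degree in the $j$th coordinates of the $n_0$ factors, so that $v_0+\cdots+v_d=n_0r\mu$. Taking $z$ to be the $j$th coordinate point gives
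$$n_0r\mu-v_j\geq\frac{rn_0td}{d+1}.$$
Summing over $j=0,\ldots,d$ gives $\mu\geq t$.
\end{proof}

\end{document}
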